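\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[boxruled,vlined]{algorithm2e}

\newcommand{\ground}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rlin}{\rho_{\mathrm{lin}}}
\newcommand{\rsub}{\rho_{\mathrm{sub}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{The approximation threshold for linear and monotone submodular packing with capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximizing a linear or monotone submodular function subject to packing constraints of capacity $B$, where each item appears in at most $k$ constraints. The case $B=1$ contains $k$-set packing. Let $\theta\in(0,1]$ solve $(\theta e^{1-\theta})^B=1/k$. We show that, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best approximation ratio attainable in polynomial time is $1/\theta$ for linear functions and $1/(1-e^{-\theta})$ for monotone submodular functions, up to a factor that tends to $1$ as $B$ grows, uniformly in $k$. In particular, it is $\Theta(k^{1/B})$ for all $k$ and $B$, with absolute constants. For programs with $m$ constraints of capacity $\kappa\ln m$, we obtain the exact threshold for every $\kappa>0$, assuming only $\mathrm{P}\ne\mathrm{NP}$. Thus the guarantee that the Chernoff bound gives for randomized rounding is the best possible, including its leading constant.
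\end{abstract}

\section{Introduction}

In the general packing problem, we are given a set $\ground$ of items, a matrix $A\in[0,1]^{m\times\ground}$, an integer \emph{capacity} $B\ge1$, and an objective $f:2^\ground\to\mathbb{R}_+$. A set $S\subseteq\ground$ is \emph{independent} if $\sum_{v\in S}A_{iv}\le B$ for every row $i$, and we seek an independent set that maximizes $f$. The instance is \emph{$k$-sparse} if each column of $A$ has at most $k$ nonzero entries. Any nonnegative system in which each right-hand side is at least $B$ times the entries of its row can be scaled into this form. If $A$ is a 0/1 matrix, the items are sets of size at most $k$ and each element may be used $B$ times. This is \emph{hypergraph $B$-matching}, and for $B=1$ it is \emph{$k$-set packing}. We consider linear objectives, and monotone submodular objectives given by a value oracle. An algorithm has ratio $\rho$ if its expected value is always at least $\OPT/\rho$.

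Ward \cite{Ward} gave a $(k+3)/2+\epsilon$ approximation for monotone submodular $k$-set packing, and drew attention to the distance between such guarantees and the $\Omega(k/\ln k)$ hardness of Hazan, Safra, and Schwartz \cite{HSS}. For linear objectives, this gap has now been closed. Lee, Svensson, and Thiery \cite{LST} proved $\Omega(k)$ hardness, and Hajiaghayi and Mittal \cite{HM} and Hu et al.\ \cite{Hu} showed that the optimal ratio is $(1/4+o(1))k$.

These results concern capacity one. For larger capacities, the standard algorithm is the randomized rounding of Raghavan and Thompson \cite{RT}: scale a fractional solution by a factor $\tau$, and then sample each item independently. The Chernoff bound shows that the load of a row reaches $B$ with probability at most $\psi(\tau)^B$, where
\[
\psi(\tau)=\tau e^{1-\tau}\enspace.
\]
The function $\psi$ increases from $0$ to $1$ on $[0,1]$. An item must survive $k$ rows, so the method breaks down near the following value of $\tau$.

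\begin{definition}
The \emph{critical rate} $\theta=\theta(k,B)$ is the solution in $(0,1]$ of $\psi(\theta)^B=1/k$. For $\tau\in(0,1]$, we set $\rlin(\tau)=1/\tau$ and $\rsub(\tau)=1/(1-e^{-\tau})$.
\end{definition}

We write $\rho$ for $\rlin$ when the objective is linear, and for $\rsub$ when it is monotone submodular. In both cases $\rho$ is decreasing and $\tau\rho(\tau)$ is nondecreasing. Hence
\begin{equation}\label{eq:rho}
\rho(\tau')\le\rho(\tau)\le(\tau'/\tau)\,\rho(\tau')\qquad\text{for }0<\tau\le\tau'\le1\enspace.
\end{equation}
Since $\tau\le\psi(\tau)\le e\tau$, we also have $k^{1/B}\le1/\theta\le e\,k^{1/B}$. Randomized rounding attains a ratio close to $\rho(\theta)$. The question addressed here is whether any other algorithm can do better.

\subsection{Related Work}

Srinivasan \cite{Sri} obtained ratio $O(m^{1/(B+1)})$ for hypergraph $B$-matching. Bansal, Korula, Nagarajan, and Srinivasan \cite{BKNS} obtained $O(k^{1/B})$ for general $k$-sparse programs, with linear or monotone submodular objectives. They also showed that the natural linear program has integrality gap $\Omega(k^{1/B})$. For $B=1$ and linear objectives, Brubach et al.\ \cite{BSSX} improved the ratio to $2k+o(k)$. At the other extreme, ratio $e/(e-1)+\epsilon$ is attainable for monotone submodular objectives once $B=\Omega(\epsilon^{-2}\ln m)$ \cite{AG}, and $e/(e-1)$ cannot be improved \cite{Feige}. For recent work on submodular objectives under $k$ matroid constraints, see \cite{FW,ST}.

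An integrality gap restricts only algorithms that compare themselves with that relaxation. The distinction matters here: the natural relaxation of $k$-set packing has gap about $k$, while the optimal ratio is four times smaller. As for hardness, Chekuri and Khanna \cite{CK} ruled out ratio $m^{1/(B+1)-\epsilon}$ for every fixed $B$, unless $\mathrm{NP}=\mathrm{ZPP}$. We know of no earlier hardness result that matches $k^{1/B}$ up to a constant factor for a fixed $B\ge2$, and of none that gives the threshold for logarithmic capacities.

\subsection{Our Contribution}

Throughout, we write $\beta=\sqrt{\ln(2B)/B}$. Note that $\beta<1$, that $1/B=O(\beta)$, and that $\beta\to0$ as $B\to\infty$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following holds for all integers $k,B\ge1$, with $\theta=\theta(k,B)$, for $k$-sparse packing of capacity $B$.
\begin{enumerate}
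\item[(a)] There is a randomized polynomial-time algorithm with ratio $e^{c\beta}\rho(\theta)$. Its running time is polynomial even when $k$ and $B$ are part of the input.
\item[(b)] Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm has ratio $e^{-c\beta}\rho(\theta)$. This holds for fixed $k$ and $B$ and a 0/1 matrix, with the objective $|S|$ in the linear case and an explicitly given coverage function in the submodular case.
\end{enumerate}
\end{theorem}

Let $\theta_\kappa$ be the solution in $(0,1)$ of $\psi(\theta_\kappa)=e^{-1/\kappa}$. Theorem \ref{thm:main} gives the following optimal ratios.
\begin{center}
\begin{tabular}{lll}
\hline
capacity & linear & monotone submodular\\
\hline
any $B\ge1$ & $\Theta(k^{1/B})$ & $\Theta(k^{1/B})$\\
$1\ll B\ll\ln k$ & $(e+o(1))\,k^{1/B}$ & $(e+o(1))\,k^{1/B}$\\
$B\sim\kappa\ln k$ & $1/\theta_\kappa+o(1)$ & $1/(1-e^{-\theta_\kappa})+o(1)$\\
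$\ln k\ll B\le k^{o(1)}$ & $1+(1+o(1))\sqrt{2\ln k/B}$ & $e/(e-1)+o(1)$\\
\hline
\end{tabular}
\end{center}

Our second result concerns the classical setting, in which there is no sparsity assumption and the capacity is logarithmic in the number of constraints. Here the reduction is deterministic.

\begin{theorem}\label{thm:dense}
Fix $\kappa>0$, and consider instances with $m$ rows and capacity $B\ge\kappa\ln m$. There is a randomized polynomial-time algorithm with ratio $\rho(\theta_\kappa)+o(1)$ as $m\to\infty$. For every $\delta>0$, it is NP-hard to attain ratio $\rho(\theta_\kappa)-\delta$, even for 0/1 matrices and the objectives of Theorem~\ref{thm:main}(b).
\end{theorem}

For example, the thresholds for capacity $\ln m$ are $6.305\ldots$ for linear objectives and $6.818\ldots$ for monotone submodular objectives.

The lower bounds are the new part of both theorems. The algorithm is that of Bansal et al.\ \cite{BKNS}, run for the right amount of time, and we only track its constants. Our reduction uses several earlier ideas. The coverage function is Feige's partition system \cite{Feige}. Cloning variables to obtain a random instance of bounded degree follows Lee and Manurangsi \cite{LM}. Algebraic gadgets that force different labels to collide were used for $B=1$ in \cite{LST,HM}, and the separation of the alphabet size from the sparsity appears in \cite{HM}. When $B$ is bounded, Theorem \ref{thm:main} determines the ratio only up to an absolute constant, and for $B=1$ it adds nothing to these works.

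\section{A First Attempt at a Matching Lower Bound}

We begin with an informal account of what goes wrong when the reductions for $B=1$ are extended directly. They start from a constraint satisfaction problem, and create an item for each constraint and each assignment satisfying it. For each variable, they add rows that tolerate many items giving it the same label, but few items giving it different labels.

There is a natural way to do this with capacity $B$. Suppose that the labels lie in $\F_q$, and that a variable has $qB$ occurrences, indexed by pairs $(b,j)\in[B]\times\F_q$. Create a row for each polynomial $g$ of degree at most $B$. An item that gives label $a$ to occurrence $(b,j)$ enters this row if $g(a)=j$. If all $qB$ occurrences use one label, every row has load exactly $B$. On the other hand, by interpolation, any $B+1$ items with different labels overload some row.

Each item enters $q^B$ of these rows, so the gap is at most $qB/B=q\le k^{1/B}$. This is too small by a factor of up to $e$. At $B=\ln k$, for instance, it is below $2.72$, while we are aiming for $6.305$. The construction is wasteful because it excludes \emph{every} set of $B+1$ items with different labels. The Chernoff bound describes a much larger set of items, of which only \emph{some} $B+1$ need to collide.

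There are two further difficulties. First, the rows do not restrict items that share a label. With binary constraints, one can always satisfy a forest of large stars, and the center of a star contributes many items but only one label. This loses a factor of $2$. Second, a row of capacity $B$ cannot enforce that at most one assignment is chosen for each constraint. Thus the usual soundness analysis, which counts satisfied constraints, no longer counts items.

\section{The New Reduction}

We handle the first problem with gadgets that exclude only large collections of items, and that use about $\psi(\tau)^{-B}$ rows per item. We handle the other two with constraints of large arity, whose variables are cloned separately for each label. The two parts interact only through the following definitions.

\begin{definition}\label{def:gadget}
Let $D$ be a positive integer and $\Sigma$ a finite set. A \emph{row} is a subset of $[D]\times\Sigma$. We call the first coordinate of a pair its \emph{position} and the second its \emph{label}. A row is \emph{$w$-thin} if it has at most $w$ pairs with each label. A multiset of pairs is \emph{$(s,\ell)$-spread} if it has $s$ members and each label occurs at most $\ell$ times. It \emph{overloads} a row if more than $B$ of its members, counted with multiplicity, lie in the row.

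An \emph{$(s,\ell)$-gadget} is a family of $B$-thin rows such that every $(s,\ell)$-spread multiset overloads one of them. Its \emph{degree} is the largest number of rows that contain one pair.
\end{definition}

\begin{definition}\label{def:system}
A \emph{labeled system} with parameters $(r,D,\Sigma)$ consists of $n$ \emph{sites} and a set $\ground$ of items, partitioned into \emph{groups}. Each item has $r$ \emph{incidences} $(x,j,a)$, at distinct sites $x$, with $(j,a)\in[D]\times\Sigma$. For $S\subseteq\ground$, let $n_{x,a}$ count the incidences of items of $S$ with site $x$ and label $a$.

Fix $s$, $\ell$, and $\epsilon$. A set $S$ is \emph{admissible} if it has at most $B$ items in each group and $\sum_a\min(n_{x,a},\ell)\le s$ for every site $x$. Its \emph{excess} is $\ex(S)=\sum_{x,a}(n_{x,a}-\ell)^+$.
\begin{itemize}
\item The system is \emph{complete} if there is a set $S$ with $r|S|\ge(1-\epsilon)nD$ and at most $B$ items in each group, whose incidences at each site have a common label and distinct positions.
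\item The system is \emph{sound} if every admissible $S$ satisfies $\ex(S)\le\epsilon(r|S|+sn)$.
\end{itemize}
\end{definition}

Algorithm \ref{alg:reduction} combines a labeled system with a family of rows. It produces a 0/1 matrix and two objectives. The first is a multiple of $|S|$, and the second is a coverage function. If the family has degree $\Delta$, then the matrix is $(1+r\Delta)$-sparse.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{The Reduction}\label{alg:reduction}
\KwIn{A labeled system with parameters $(r,D,\Sigma)$; a family $\mathcal R$ of $B$-thin rows}
\ForEach{group}{add the constraint that at most $B$ of its items are chosen\;}
\ForEach{site $x$ and row $J\in\mathcal R$}{add the constraint that at most $B$ chosen items have an incidence $(x,j,a)$ with $(j,a)\in J$\;}
Let $f_{\mathrm{lin}}(S)=r|S|/(nD)$\;
Let $\Omega$ be the set of pairs $(x,\xi)$, where $x$ is a site and $\xi\in[D]^\Sigma$\;
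Say that an item \emph{covers} $(x,\xi)$ if it has an incidence $(x,j,a)$ with $\xi_a=j$\;
Let $f_{\mathrm{sub}}(S)$ be the fraction of $\Omega$ covered by $S$\;
\Return the constraints, $f_{\mathrm{lin}}$, and $f_{\mathrm{sub}}$\;
\end{algorithm}

\section{Analysis of Algorithm \ref{alg:reduction}}

We first record that the critical rate is insensitive to moderate changes in $k$. This will allow us to lose any factor polynomial in $B$ in the sparsity.

\begin{lemma}\label{lem:psi}
Let $\gamma\ge0$ and $\lambda=\gamma+\sqrt{2\gamma}$. Then $\psi(e^{-\lambda}\tau)\le e^{-\gamma}\psi(\tau)$ for all $\tau\in(0,1]$.
\end{lemma}
\begin{proof}
Using $e^{-\lambda}\ge(2-\lambda)/(2+\lambda)$, we have
\[
\ln\frac{\psi(\tau)}{\psi(e^{-\lambda}\tau)}=\lambda-\tau(1-e^{-\lambda})\ge\lambda-1+e^{-\lambda}\ge\frac{\lambda^2}{2+\lambda}\enspace.
\]
The last expression is at least $\gamma$, because $\lambda^2-\gamma\lambda=\lambda\sqrt{2\gamma}\ge2\gamma$.
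\end{proof}

The next lemma gives the gap produced by the reduction. In it, $(f,\rho)$ stands for either $(f_{\mathrm{lin}},\rlin)$ or $(f_{\mathrm{sub}},\rsub)$.

\begin{lemma}\label{lem:gap}
Suppose that $\epsilon\le1/4$, $\ell\le\epsilon D$, and $\tau=s/D\le1$.
\begin{enumerate}
\item[(i)] If the system is complete, then some independent set $S$ has $f(S)\ge1-\epsilon$.
\item[(ii)] If the system is sound, then every admissible set $S$ has $f(S)\le(1+8\epsilon)/\rho(\tau)$.
\item[(iii)] If $\mathcal R$ is an $(s,\ell)$-gadget, then every independent set is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take the set $S$ given by completeness. It is independent because the rows are $B$-thin. Its incidences at a site $x$ cover disjoint parts of $\{x\}\times[D]^\Sigma$, each of measure $1/D$. Thus $f_{\mathrm{sub}}(S)=f_{\mathrm{lin}}(S)\ge1-\epsilon$.

For (ii), admissibility gives $r|S|\le sn+\ex(S)$. Together with soundness, this yields
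\[
\ex(S)\le\frac{2\epsilon}{1-\epsilon}\,sn\le3\epsilon sn\enspace,
\]
and so $f_{\mathrm{lin}}(S)\le(1+3\epsilon)\tau$. To bound the coverage at a site $x$, retain $m_a=\min(n_{x,a},\ell)$ of the incidences with each label $a$. The coordinates of $\xi$ are independent and $m_a/D\le\epsilon$. Hence the retained incidences leave uncovered a fraction at least
\[
\prod_a(1-m_a/D)\ge e^{-\tau/(1-\epsilon)}\ge e^{-\tau}-2\epsilon\tau\enspace.
\]
Each remaining incidence covers a fraction $1/(nD)$ of $\Omega$. Therefore $f_{\mathrm{sub}}(S)\le1-e^{-\tau}+5\epsilon\tau$. The claim follows from $\tau\le\frac{e}{e-1}(1-e^{-\tau})$.

For (iii), suppose that $\sum_a\min(n_{x,a},\ell)\ge s$ at some site $x$. Then the incidences of $S$ at $x$ contain an $(s,\ell)$-spread multiset. They belong to distinct items, so $S$ violates a constraint.
\end{proof}

We now construct the gadgets. The first construction is probabilistic, and it is where the Chernoff exponent enters. We state it for general $w$, since we shall use it in two different ways.

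\begin{lemma}\label{lem:random}
Let $D,s,\ell,w$ be positive integers and $\epsilon\le1/4$. Suppose that
\[
\ell\le\epsilon D,\qquad B\ell\le\epsilon ws,\qquad B\le\epsilon s,\qquad\tau:=\frac{sw}{BD}\le1\enspace.
\]
Then there is a family of at most
\[
7s^3\,\tau^{-1}\,\ln(D|\Sigma|)\;e^{8\epsilon B}\,\psi(\tau)^{-B}
\]
$w$-thin rows such that every $(s,\ell)$-spread multiset overloads one of them. The family can be found deterministically in time $2^{O(D|\Sigma|+s)}$.
\end{lemma}
\begin{proof}
Generate a $w$-thin row $J$ as follows. For each label $a$, make $w$ independent uniform draws from $[D]\times\{a\}$, and put the results in $J$. Fix an $(s,\ell)$-spread multiset $\mu$, with $n_a$ members of label $a$.

First suppose that $\mu$ is a set. A \emph{match} consists of a draw and a member of $\mu$ with the same label. There are $sw$ matches, and each shares its draw or its member with at most $\ell+w$ matches. So the number of sets of $B+1$ matches with distinct draws and distinct members is at least
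\[
\frac{(sw-B(\ell+w))^{B+1}}{(B+1)!}\ge\frac{\bigl((1-2\epsilon)sw\bigr)^{B+1}}{(B+1)!}\enspace.
\]
For each such set, consider the event that its draws land on their matched members and all other draws miss $\mu$. These events are disjoint, and in each of them $\mu$ overloads $J$. Each has probability at least
\[
D^{-(B+1)}\prod_a(1-n_a/D)^w\ge D^{-(B+1)}e^{-\tau B/(1-\epsilon)}\ge D^{-(B+1)}e^{-\tau B-2\epsilon B}\enspace.
\]
We have $(1-2\epsilon)^{B+1}\ge e^{-6\epsilon B}$ and $B!\le eB(B/e)^B$. Thus $\mu$ overloads $J$ with probability at least
\[
\frac{(\tau B)^{B+1}}{(B+1)!}\,e^{-\tau B-8\epsilon B}\ge\frac{\tau}{2eB}\,e^{-8\epsilon B}\psi(\tau)^B=:p_0\enspace.
\]

Now let $\mu$ be arbitrary, and view it as a vector of multiplicities. The function $\varphi(\mu)=\E(\mu(J)-B)^+$ is convex. It is unchanged if we permute the positions, separately for each label. For each $a$, the integer vector $\mu(\cdot,a)$ majorizes a 0/1 vector with $n_a$ ones, and so this 0/1 vector is an average of permutations of $\mu(\cdot,a)$ \cite{MOA}. Together, these 0/1 vectors form an $(s,\ell)$-spread set $\mu'$, and $\varphi(\mu)\ge\varphi(\mu')\ge p_0$. Since $\mu(J)\le s$ and $B\le s$, the multiset $\mu$ overloads $J$ with probability at least
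\[
p_0/s\ge\frac{\tau}{6s^2}\,e^{-8\epsilon B}\psi(\tau)^B=:p\enspace.
\]

By averaging, for any collection of spread multisets, some $w$-thin row is overloaded by at least a fraction $p$ of them. We choose rows greedily. There are at most $(D|\Sigma|)^s$ multisets, so we stop after at most $1+s\ln(D|\Sigma|)/p$ steps. For the running time, note that there are at most $2^{D|\Sigma|}$ rows and at most $2^{D|\Sigma|+s}$ multisets to enumerate.
\end{proof}

When $\tau$ is very small, the factors $\tau^{-1}$ and $\ln(D|\Sigma|)$ in Lemma \ref{lem:random} are too large. In that range we apply the lemma only to a small set of \emph{classes} of positions, where it gains the factor $e^B$. We then use polynomials to resolve the positions within the classes. For Theorem \ref{thm:main}, we fix the parameters
\begin{equation}\label{eq:param}
t=4B,\qquad\epsilon=1/t,\qquad\ell=1,\qquad s=2tB,\qquad r=t(B+3)\enspace.
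\end{equation}

\begin{lemma}\label{lem:gadget}
There is an absolute constant $c_1$ with the following property. For all $B\ge1$ and $\tau_0\in(0,1]$, with the parameters \eqref{eq:param}, there is an integer $D\ge s$ such that $\tau_0\le s/D\le(1+1/B)\tau_0$ and, whenever $|\Sigma|\le2^{r+4}Ds^r$, there is an $(s,1)$-gadget on $[D]\times\Sigma$ of degree at most $(2B)^{c_1}\psi(\tau_0)^{-B}$.
\end{lemma}
\begin{proof}
Let $c_0$ be a large absolute constant, chosen below. If $\tau_0>(2B)^{-c_0}$, take $D=\lfloor s/\tau_0\rfloor$ and apply Lemma \ref{lem:random} with $w=B$. Here $\epsilon B=1/4$, and $s$, $D$, and $\ln|\Sigma|$ are all $(2B)^{O(1)}$. So even the total number of rows is at most $(2B)^{O(1)}\psi(\tau_0)^{-B}$.

Now suppose that $\tau_0\le(2B)^{-c_0}$. Put
\[
T=t^2s,\qquad u=\lfloor1/(t^2\tau_0)\rfloor,\qquad D=Tu\enspace.
\]
We identify the positions with $[T]\times[u]$, and call the first coordinate of a position its \emph{class}. For large $c_0$ we have $u\ge B$, so $s/D=1/(t^2u)$ lies in the required range.

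Apply Lemma \ref{lem:random} to the set $[T]$ with a single label, with $w=tB$ and with $s$ in place of $\ell$. Its hypotheses hold with $\tau=1/t$, and $\psi(1/t)^{-B}=e^{1/4}(t/e)^B$. We obtain a family $\mathcal J$ of subsets of $[T]$, each of size at most $tB$, with
\[
|\mathcal J|\le(2B)^{O(1)}(t/e)^B\enspace.
\]
Every multiset of $s$ classes has at least $B+1$ members in some $J\in\mathcal J$.

For all large $y$, there is a prime in $[y,y+y^{2/3}]$ \cite{Ingham}. So, for large $c_0$, there is a prime $q$ with $tu\le q\le(1+1/B)tu$. For each $J\in\mathcal J$, fix a map $\phi_J:J\times[u]\to\F_q$ that is at most $B$-to-one. Identify the labels with distinct polynomials over $\F_q$ of degree less than $h=1+\lfloor\log_q|\Sigma|\rfloor$. Since $D\le Tq$, we have $h\le(2B)^{O(1)}$, with an exponent that does not depend on $c_0$. Hence, for large $c_0$, we can fix a set $\Xi\subseteq\F_q$ of $B^2h$ points.

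For each $J\in\mathcal J$, each $\zeta\in\Xi$, and each polynomial $g$ over $\F_q$ of degree at most $B$, create the row
\[
\{(j,a): j\in J\times[u],\ \phi_J(j)=g(a(\zeta))\}\enspace.
\]
These rows are $B$-thin. Consider any $s$ pairs with distinct labels. Some $J$ contains the classes of $B+1$ of them. Two labels agree at fewer than $h$ points and $\binom{B+1}2\le B^2$, so these $B+1$ labels take distinct values at some $\zeta\in\Xi$. By interpolation, some $g$ places all $B+1$ pairs in one row. Thus we have an $(s,1)$-gadget.

For fixed $J$ and $\zeta$, each pair lies in at most $q^B\le e(tu)^B$ rows. The degree is therefore at most
\[
|\mathcal J|\,|\Xi|\,e(tu)^B\le(2B)^{O(1)}(t^2u/e)^B\le(2B)^{O(1)}(e\tau_0)^{-B}\le(2B)^{O(1)}\psi(\tau_0)^{-B}\enspace.\qedhere
\]
\end{proof}

We turn next to labeled systems. The first one is used when $s/D$ is a constant. It comes from label cover, in which we are given a simple bipartite graph $(U,X,E)$ and a map $\pi_{ux}:\Sigma_U\to\Sigma$ for each edge. A labeling satisfies the edge $ux$ if $\pi_{ux}$ sends the label of $u$ to the label of $x$. We use the following consequence of the PCP theorem and parallel repetition \cite{ALMSS,Raz} (see \cite{Feige} for regularity). For every $\eta>0$, there are constants $r,d$ and alphabets of constant size for which it is NP-hard to decide whether all edges, or at most a fraction $\eta$ of them, can be satisfied, in graphs with all degrees $r$ in $U$ and all degrees $d$ in $X$. By duplicating $U$, we may make $d$ as large as we wish.

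\begin{lemma}\label{lem:lc}
Let $\tau_0\in(0,1]$, $\epsilon\le1/4$, $\eta=\epsilon^2\tau_0^2/2$, and $d\ge1/(\epsilon\tau_0)$. For any $B$, put $D=dB$, $s=\lceil\tau_0D\rceil$, and $\ell=\lfloor\epsilon s\rfloor$. From a label cover instance as above, we can construct a labeled system with parameters $(r,D,\Sigma)$, with $|X|$ sites and $|U|$ groups. It is complete if all edges can be satisfied, and sound if at most a fraction $\eta$ can be. Moreover, a set with at most $B$ items in each group has at most $D$ incidences at each site.
\end{lemma}
\begin{proof}
The sites are the vertices of $X$. We identify the positions at $x$ with the pairs $(u,b)$, where $u$ is a neighbor of $x$ and $b\in[B]$. The group of $u\in U$ consists of the items $(u,\alpha,b)$ with $\alpha\in\Sigma_U$ and $b\in[B]$. Such an item has the incidence $(x,(u,b),\pi_{ux}(\alpha))$ for each neighbor $x$ of $u$. The last claim is immediate. If a labeling satisfies every edge, take the $B$ items of each group that use it. They fill every position and show completeness.

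For soundness, let $S$ have at most $B$ items in each group. Call a label $a$ \emph{heavy} at $x$ if $n_{x,a}>\ell$, and call the corresponding incidences heavy. Each site has at most $D/\ell$ heavy labels. Give each $x$ a random heavy label, and give each $u$ the label $\alpha$ of a random item of $S$ in its group, choosing arbitrarily when there is none. Each heavy incidence contributes at least $\ell/(BD)$ to the expected number of satisfied edges, which is at most $\eta dn$. We have $s\ge B/\epsilon$, and so $\ell\ge\epsilon s/2$. Also $D\le s/\tau_0$. Therefore
\[
\ex(S)\le\frac{\eta nD^2}{\ell}\le\frac{2\eta}{\epsilon\tau_0^2}\,sn=\epsilon sn\enspace.\qedhere
\]
\end{proof}

The gadgets of Lemma \ref{lem:gadget} require $\ell=1$, and $D$ may be far larger than $s$. For this we need constraints with nearly optimal soundness. Let $r\ge3$, let $Q\ge r$ be a power of two, and let $C\subseteq\F_Q^r$ be a Reed--Solomon code of dimension two. Consider instances whose variables take values in $\F_Q$ and are divided into parts $V_1,\dots,V_r$. A constraint $c$ names one variable $z_i(c)$ from each part, and requires their values to lie in a given coset $C_c$ of $C$. Constraints may be repeated. The code $C$ is a balanced pairwise independent subgroup, so Chan's theorem \cite[Theorem 1.1]{Chan} applies: for every $\eta>0$, it is NP-hard to decide whether at least a fraction $1-\eta$, or at most a fraction $Q^{2-r}+\eta$, of the constraints can be satisfied. Note that two distinct members of $C_c$ agree in at most one coordinate.

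\begin{lemma}\label{lem:chan}
Take the parameters \eqref{eq:param}, any $D\ge s$, and a power of two $Q\ge2^{r+3}Ds^r$. From an instance as above, a randomized polynomial-time reduction produces a labeled system with parameters $(r,D,\F_Q)$. If a fraction $1-\epsilon$ of the constraints can be satisfied, the system is complete. If at most a fraction $2Q^{2-r}$ can be satisfied, it is sound with probability at least $9/10$.
\end{lemma}
\begin{proof}
Repeat every constraint $D$ times, and let $N$ be the resulting number of constraints. Discard unused variables. A variable $z$ that occurs in $\deg(z)$ constraints receives $\deg(z)/D$ sites,  so that $n=rN/D$. For each variable $z$ \emph{and each label} $a$, independently choose a uniformly random bijection $\sigma_{z,a}$ from the constraints containing $z$ to the pairs $(x,j)$, where $x$ is a site of $z$ and $j\in[D]$.

The group of a constraint $c$ consists of the items $(c,\alpha)$ with $\alpha\in C_c$. The $i$th incidence of this item is $(x,j,\alpha_i)$, where $(x,j)=\sigma_{z_i(c),\alpha_i}(c)$. Given an assignment that satisfies $(1-\epsilon)N$ constraints, take the corresponding items. Their incidences at the sites of a variable have a single label, and so are placed by a single bijection. This proves completeness.

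For soundness, fix a set $L$ of pairs $(x,a)$ that has at most $s$ labels at each site $x$. Let $p(z,a)$ be the fraction of the sites $x$ of $z$ with $(x,a)\in L$, so that $\sum_ap(z,a)\le s$. A \emph{witness} is a triple $(c,\alpha,I)$, where $(c,\alpha)$ is an item and $I\subseteq[r]$ has size $r-B$. Its \emph{weight} is $\prod_{i\in I}p(z_i(c),\alpha_i)$.

We first bound the total weight $W$ of all witnesses. Fix $I$, and choose an assignment at random, independently for each variable. A variable $z\in V_i$ with $i\in I$ receives each label $a$ with probability at least $p(z,a)/s$, and the other variables are uniform. The expected number of satisfied constraints is at least $s^{-r}Q^{-B}$ times the weight of the witnesses that use $I$. It is also at most $2Q^{2-r}N$. Summing over $I$ gives
\begin{equation}\label{eq:W}
W\le2^{r+1}Ns^rQ^{B+2-r}\enspace.
\end{equation}

Call a witness $(c,\alpha,I)$ \emph{realized} if, for each $i\in I$, the site and label of the $i$th incidence of $(c,\alpha)$ form a pair in $L$. Call a set of witnesses \emph{disjoint} if the triples $(c,i,\alpha_i)$ with $i\in I$ arising from its members are all distinct. A random bijection sends $j$ given points into a set of density $p$ with probability at most $p^j$. Hence the probability that all members of a given disjoint set are realized is at most the product of their weights. Let
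\[
M=\left\lceil\frac{|L|+2n}{r-B-3}\right\rceil\ge\frac nr=\frac ND\enspace.
\]
By \eqref{eq:W} and the choice of $Q$, the probability that there is a disjoint set of $M$ realized witnesses is at most
\[
\frac{W^M}{M!}\le\Bigl(\frac{eW}M\Bigr)^M\le\bigl(2^{r+1}eDs^rQ^{B+2-r}\bigr)^M\le Q^{-(r-B-3)M}\le Q^{-|L|-2n}\enspace.
\]
The sum of these bounds over all $L$ is at most $(1+1/Q)^{nQ}Q^{-2n}\le(e/Q^2)^n\le1/10$.

Suppose that no $L$ has such a set of witnesses. Let $S$ be admissible, and let $L$ be the set of pairs $(x,a)$ with $n_{x,a}\ge1$. An item of $S$ shares its group with at most $B-1$ other items of $S$, and agrees with each in at most one coordinate. So we can choose for it a set $I$ of size $r-B$ that avoids all these coordinates. This gives a disjoint set of $|S|$ realized witnesses. Thus $|S|<M$, which implies $(r-B-3)|S|<|L|+2n$. Since $B+3=\epsilon r$ and $\epsilon s\ge2$, we conclude that
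\[
\ex(S)=r|S|-|L|<(B+3)|S|+2n\le\epsilon(r|S|+sn)\enspace.\qedhere
\]
\end{proof}

We can now prove the two lower bounds.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Use the parameters \eqref{eq:param}. Let $c_2$ be an absolute constant such that $1+r(2B)^{c_1}\le(2B)^{c_2}$ for all $B$. Put $\gamma=c_2\beta^2$ and $\lambda=\gamma+\sqrt{2\gamma}=O(\beta)$.

First suppose that $\tau_0=e^\lambda\theta\le1$. Take $D$ from Lemma \ref{lem:gadget}, and let $Q$ be the least power of two with $Q\ge2^{r+3}Ds^r$. Apply Algorithm \ref{alg:reduction} to the system of Lemma \ref{lem:chan} and the gadget of Lemma \ref{lem:gadget}. All parameters are constants, so the gadget can be found by exhaustive search and the instance has polynomial size. By Lemma \ref{lem:psi}, its sparsity is at most
\[
(2B)^{c_2}\psi(\tau_0)^{-B}\le(2B)^{c_2}e^{-\gamma B}\psi(\theta)^{-B}=k\enspace.
\]
By Lemma \ref{lem:gap} and \eqref{eq:rho}, the optima in the complete and sound cases are separated by a factor of at least
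\begin{equation}\label{eq:final}
\frac{1-\epsilon}{1+8\epsilon}\,\rho(s/D)\ge\frac{1-\epsilon}{1+8\epsilon}\cdot\frac{\rho(\theta)}{(1+1/B)e^\lambda}\ge e^{-O(\beta)}\rho(\theta)\enspace.
\end{equation}

Next suppose that $e^\lambda\theta>1$. Use the system of Lemma \ref{lem:lc} with $\tau_0=1$, with the values of $r$, $s$, and $\ell$ given there, and let $\mathcal R$ be empty. The matrix is $1$-sparse. Since $s=D$, every independent set is admissible. Since $\rho(1)\ge e^{-\lambda}\rho(\theta)$, we again obtain \eqref{eq:final}.

In both cases, an algorithm whose ratio is smaller than this gap would, on complete systems, exceed the soundness bound with constant probability. Repeating it would solve an NP-hard problem with bounded error.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:dense}]
Choose $\tau_0\in(\theta_\kappa,1)$ close to $\theta_\kappa$, and then $\epsilon$ small, so that
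\[
\frac{1-\epsilon}{1+8\epsilon}\cdot\frac{\rho(\tau_0)}{1+\epsilon}>\rho(\theta_\kappa)-\delta
\qquad\text{and}\qquad
\frac{e^{8\epsilon}}{\psi(\tau_0)}\le e^{1/\kappa-\nu}\quad\text{for some }\nu>0\enspace.
\]
Take a label cover instance with the constants of Lemma \ref{lem:lc}. Let $N=|U|+|X|$ and $B=\lceil(2/\nu)\ln N\rceil$, and construct the labeled system. It has $\tau_0\le s/D\le(1+\epsilon)\tau_0$.

The hypotheses of Lemma \ref{lem:random} hold with $w=B$. We have $s\le D=O(\log N)$, and $|\Sigma|$ is a constant. So the lemma gives an $(s,\ell)$-gadget with $O(B^4)e^{(1/\kappa-\nu)B}$ rows in deterministic polynomial time. The output of Algorithm \ref{alg:reduction} has polynomial size. For large $N$, its number of rows is
\[
m\le N\cdot O(B^4)\,e^{-\nu B}e^{B/\kappa}\le e^{B/\kappa}\enspace,
\]
and so $B\ge\kappa\ln m$. By Lemma \ref{lem:gap} and \eqref{eq:rho}, the gap exceeds $\rho(\theta_\kappa)-\delta$.
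\end{proof}

\section{Analysis of Randomized Rounding}

It remains to show that these bounds are attained. Let $P=\{y\in[0,1]^\ground:Ay\le B\mathbf 1\}$. Let $F(y)=\E f(R)$, where $R$ contains each item $v$ independently with probability $y_v$. For linear $f$, linear programming gives a point $y\in\tau P$ with $F(y)\ge\tau\,\OPT$. For monotone submodular $f$, the continuous greedy algorithm stopped at time $\tau$ gives a point $y\in\tau P$ with $\E F(y)\ge(1-e^{-\tau}-\eta)\OPT$, in time polynomial in the input size and $1/\eta$ \cite{CCPV,FNS}. Algorithm \ref{alg:round} rounds this point using the alteration rule of \cite{BKNS}.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Randomized Rounding with Alteration}\label{alg:round}
\KwIn{A $k$-sparse matrix $A$; a capacity $B$; an objective $f$}
Let $\gamma=4\beta^2$, $\lambda=\gamma+\sqrt{2\gamma}$, and $\tau=e^{-\lambda}\theta(k,B)$\;
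Find $y\in\tau P$ with $\E F(y)\ge(1-\frac1{2B})\OPT/\rho(\tau)$\;
Form $R$ by including each item $v$ independently with probability $y_v$\;
Say that row $i$ \emph{rejects} $v\in R$ if $A_{iv}>0$ and $\sum_{v'\in R:\,A_{iv'}\ge A_{iv}}A_{iv'}>B$\;
\Return the set $S$ of items of $R$ that no row rejects\;
\end{algorithm}

The output is independent. Indeed, in each row, the item of $S$ with the smallest positive entry passed a test that counted every item of $S$ with a positive entry.

\begin{lemma}\label{lem:reject}
Conditioned on $v\in R$, a given row rejects $v$ with probability at most $6B\psi(\tau)^B$.
\end{lemma}
\begin{proof}
Fix a row $i$ and let $a=A_{iv}$. Let $Z$ be the set of items of $R-v$ whose entries are at least $a$, and let $Y$ be the sum of those entries. Then $\E Y\le\tau B$, and rejection requires $Y>B-a\ge B-1$.

If $\tau\ge1/B$, Markov's inequality applied to $\tau^{-Y}$ gives
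\[
\Pr[Y>B-1]\le\tau^{B-1}e^{(1/\tau-1)\tau B}=\psi(\tau)^B/\tau\le B\psi(\tau)^B\enspace.
\]

Suppose instead that $\tau<1/B$. Let $H$ be the sum, over ordered $B$-tuples of distinct items of $Z$, of the product of their entries. Then $\E H\le(\tau B)^B$. If $v$ is rejected, then $|Z|\ge B$. After any $j\le B-2$ items are removed from $Z$, the remaining entries sum to at least $B-1-j$. After any $B-1$ are removed, they sum to at least $\max(a,1-a)\ge1/2$. Hence $H\ge(B-1)!/2$, and the probability of rejection is at most
\[
\frac{2(\tau B)^B}{(B-1)!}\le2B(e\tau)^B=2Be^{\tau B}\psi(\tau)^B\le6B\psi(\tau)^B\enspace.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and of the upper bound in Theorem \ref{thm:dense}]
Fix $y$. By Lemma \ref{lem:psi}, we have $\psi(\tau)^B\le(2B)^{-4}/k$. By Lemma \ref{lem:reject}, it follows that $\Pr[v\in S\mid v\in R]\ge1-\frac1{2B}$.

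Order the items, let $R_v$ be the set of items of $R$ that precede $v$, and let $g_v=f(R_v+v)-f(R_v)\ge0$. Submodularity gives $f(S)\ge f(\emptyset)+\sum_{v\in S}g_v$. Conditioned on $v\in R$, both $g_v$ and the indicator of $v\in S$ are decreasing functions of $R-v$. By Harris's inequality \cite{AS}, they are positively correlated. Therefore
\[
\E f(S)\ge f(\emptyset)+\Bigl(1-\frac1{2B}\Bigr)\sum_vy_v\,\E g_v\ge\Bigl(1-\frac1{2B}\Bigr)F(y)\enspace.
\]
By \eqref{eq:rho}, the ratio is at most $(1-\frac1{2B})^{-2}e^\lambda\rho(\theta)=e^{O(\beta)}\rho(\theta)$.

For the running time, we may assume that $k\le m$ and $B\le|\ground|$. We have $\tau=\Omega(1/k)$, so the required accuracy $\eta=\tau/(4B)$ is inverse polynomial.

Finally, if $B\ge\kappa\ln m$, then the instance is $m$-sparse and $\theta(m,B)\ge\theta_\kappa$. Moreover, $\beta\to0$ as $m\to\infty$. This gives the ratio in Theorem \ref{thm:dense}.
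\end{proof}

\section{Open Questions}

For each fixed $B\ge2$, we have shown that the optimal ratio lies between two constant multiples of $k^{1/B}$, and that both constants tend to $e$ as $B$ grows. We have not found the exact constant for any fixed $B\ge2$. The case of $k$-set packing shows that it need not be the one given by randomized rounding. The family $\mathcal J$ in Lemma \ref{lem:gadget} resembles a Tur\'an system, which suggests that the answer may depend on hypergraph Tur\'an densities.

It would also be interesting to remove the randomness from Lemma \ref{lem:chan}, so that Theorem \ref{thm:main}(b) rests only on $\mathrm{P}\ne\mathrm{NP}$. Finally, our lower bounds apply to non-monotone submodular objectives as well. When $\theta$ is a constant, we do not expect them to be tight for such objectives, and the correct function of $\theta$ remains to be found.

\end{document}
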